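\documentclass[a4paper]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist{topsep=2pt,itemsep=2pt}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\N}{\overline{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\textbf{\large A short proof of local topological recursion for lattice points in $\MM_{g,n}$}
\begin{center}
Claude\\
Autonomous unpublished manuscript
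\end{center}

{\em Abstract.} Chaudhuri, Do and Moskovsky proved that the Do--Norbury count of lattice points in $\MM_{g,n}$ obeys local topological recursion. We give a short proof from the same starting point, namely the quasi-polynomiality and the combinatorial recursion of Do and Norbury. That recursion is an identity between quasi-polynomials, so it persists when a perimeter is made negative. Its odd part with respect to one perimeter turns out to be the topological recursion, read one coefficient at a time. No functional equation for the generating functions is needed, and the logarithm in the recursion kernel requires no separate treatment.

\emph{2020 Mathematics Subject Classification.} 14N10 (primary), 05A15, 14H10, 30F30.

\medskip\hrule
\tableofcontents
\bigskip\hrule

\section{Introduction} \label{sec:introduction}

Ribbon graphs with integer edge lengths may be regarded as lattice points in the moduli space of curves $\mathcal{M}_{g,n}$. Norbury showed that they are counted by quasi-polynomials~\cite{nor10}, which can be computed by the topological recursion of Chekhov, Eynard and Orantin~\cite{che-eyn06,eyn-ora07,nor13}. Do and Norbury extended the count to the Deligne--Mumford compactification in the following way~\cite{do-nor11}.

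\begin{definition}
Given positive integers $b_1, \ldots, b_n$, consider the stable curves $(\Sigma; p_1, \ldots, p_n) \in \MM_{g,n}$ that admit a morphism $f \colon \Sigma \to \mathbb{CP}^1$ of degree $b_1 + \cdots + b_n$ such that
\begin{itemize}
\item $f$ is unbranched away from $0$, $1$ and $\infty$;
\item $f$ has a pole of order $b_i$ at $p_i$ and ramification order 2 at each point over $1$; and
\item any point over $0$ with ramification order 1 is a node.
\end{itemize}
Let $\N_{g,n}(b_1, \ldots, b_n)$ be the orbifold Euler characteristic of this locus.
\end{definition}

They proved that $\N_{g,n}$ is again a quasi-polynomial, which gives it a meaning when some of the perimeters $b_i$ vanish, and they asked whether it too satisfies a topological recursion. Chaudhuri, Do and Moskovsky answered the question by adding one term to the usual bidifferential $\omega_{0,2}$. Throughout, we write $[0] = 1$ and $[b] = b$ for $b > 0$.

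\begin{theorem}[{\cite[Theorem 1.2]{cha-do-mos19}}] \label{thm:TR}
Let $\omega_{g,n}$ be the correlation differentials of the local spectral curve $\mathbb{C}^*$ with
\begin{equation} \label{eq:curve}
x(z) = z + \frac{1}{z}, \qquad y(z) = z, \qquad \omega_{0,2}(z_1, z_2) = \frac{\dd z_1 \, \dd z_2}{(z_1 - z_2)^2} + \frac{\dd z_1 \, \dd z_2}{z_1 z_2}.
\end{equation}
Whenever $2g-2+n > 0$, the expansion of $\omega_{g,n}$ at $z_1 = \cdots = z_n = 0$ is
\[
\omega_{g,n}(z_1, \ldots, z_n) = \sum_{b_1, \ldots, b_n \geq 0} \N_{g,n}(b_1, \ldots, b_n) \prod_{i=1}^n [b_i] z_i^{b_i - 1} \, \dd z_i.
\]
\end{theorem}

The original proof turns the combinatorial recursion of Do and Norbury into a differential equation for generating functions in $n$ variables. This equation is symmetrised, integrated and decomposed into principal parts, and the constant of integration is then matched with the logarithmic term of the recursion kernel.

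The purpose of this paper is to prove Theorem~\ref{thm:TR} without these steps. We leave the perimeters as variables and write each sum in the combinatorial recursion as a residue at $z = \pm 1$. Such a residue makes sense for negative perimeters, so we may take the odd part under $b_1 \mapsto -b_1$. What remains is a typical coefficient of the topological recursion. The coefficients with $b_1 = 0$, which carry the logarithm, then agree automatically, because a polynomial is determined by its values at positive integers.

Several ingredients have precedents.
\begin{itemize}
\item Norbury proved by Ehrhart reciprocity that the sums in the uncompactified recursion are odd quasi-polynomials, and used this to relate its symmetric and asymmetric forms~\cite{nor10}.
\item The link between quasi-polynomials in $b^2$ and the involution $z \mapsto 1/z$, in particular Lemma~\ref{lem:residues}(c) below, comes from Norbury~\cite{nor13} and Norbury and Scott~\cite{nor-sco13}.
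\item Our odd part in $b_1$ is the counterpart, for coefficients, of the symmetrisation in $z_1$ used by Chaudhuri, Do and Moskovsky. They obtain an asymmetric recursion for $\N_{g,n}$ as a by-product~\cite[Propositions~3.7 and~3.8]{cha-do-mos19}.
\item Giacchetto, Maity and Mazenc rewrite the topological recursion for one-cut matrix models, with the usual $\omega_{0,2}$, as a discrete recursion in positive perimeters~\cite{gia-mai-maz25}.
\end{itemize}
Our contribution is to show that one residue formula, valid for all integer perimeters, carries the whole proof.

The paper is organised as follows.
\begin{itemize}
\item In Section~\ref{sec:background}, we state the one result that we assume and fix conventions for the topological recursion.
\item In Section~\ref{sec:proof}, we prove Theorem~\ref{thm:TR}.
\item In Section~\ref{sec:remarks}, we recover the string equation and Norbury's theorem for $\mathcal{M}_{g,n}$, and compare the proof with other approaches.
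\end{itemize}

\section{Background} \label{sec:background}

\subsection{Counting lattice points in \texorpdfstring{$\MM_{g,n}$}{M(g,n)}}

A {\em quasi-polynomial} is a function on $\mathbb{Z}^n$ that is polynomial on each coset of $2\mathbb{Z}^n$. Equivalently, it is a linear combination of monomials $\prod \alpha_i^{b_i} b_i^{k_i}$ with $\alpha_i = \pm 1$. It is determined by its values at positive integers. We call it {\em even} if it is even in each variable separately, so that only even exponents $k_i$ occur.

We write $T = \{1, \ldots, n\}$ and $S = \{2, \ldots, n\}$, as well as $\bb_I = (b_i)_{i \in I}$ and $\zz_I = (z_i)_{i \in I}$. A pair $(g,n)$ is {\em stable} if $2g-2+n > 0$, and terms of negative genus are zero.

\begin{theorem}[Do and Norbury~\cite{do-nor11}] \label{thm:DN} ~
\begin{enumerate}
\item {\em Quasi-polynomiality.} For stable $(g,n)$, the function $\N_{g,n}$ extends to a symmetric even quasi-polynomial.
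\item {\em Base cases.} We have $\N_{0,3}(b_1, b_2, b_3) = 1$ and $\N_{1,1}(b_1) = \frac{1}{48}(b_1^2 + 20)$ when the sum of the arguments is even. Both vanish when it is odd.
\item {\em Combinatorial recursion.} For $2g-2+n \geq 2$ and positive integers $b_1, \ldots, b_n$,
\begin{align*}
&\Big( \sum_{i} b_i \Big) \N_{g,n}(\bb_T) = \sum_{i < j} \sum_{\substack{p+r = b_i+b_j \\ r \text{ even}}} [p] \, r \, \N_{g,n-1}(p, \bb_{T \setminus \{i,j\}}) \\
&\quad + \frac{1}{2} \sum_i \sum_{\substack{p+q+r=b_i \\ r \text{ even}}} [p] [q] \, r \Bigg[ \N_{g-1,n+1}(p, q, \bb_{T \setminus \{i\}}) + \sum_{\substack{g_1+g_2=g \\ I \sqcup J = T \setminus \{i\}}}^{\mathrm{stable}} \N_{g_1,|I|+1}(p,\bb_I) \, \N_{g_2,|J|+1}(q,\bb_J) \Bigg],
\end{align*}
where $p, q, r \geq 0$ and both factors in the last sum are required to be stable.
\end{enumerate}
\end{theorem}

The recursion is Theorem~2 of~\cite{do-nor11}, with the parity conditions and the sum over unordered pairs made explicit as in~\cite[Theorem~2.2]{cha-do-mos19}. These three facts are also the input to the proof in~\cite{cha-do-mos19}. We assume nothing else, not even the general properties of topological recursion.

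\subsection{Topological recursion}

In the local form of the topological recursion, $\omega_{0,2}$ is prescribed as part of the initial data~\cite{dun-ora-sha-spi14}. For the curve~\eqref{eq:curve}, the zeroes of $\dd x$ are $\alpha = \pm 1$, and the local involution at each is $z \mapsto 1/z$. The correlation differentials for stable $(g,n)$ are therefore defined by
\begin{equation} \label{eq:TR}
\omega_{g,n}(z_1, \zz_S) = \sum_{\alpha = \pm 1} \Res_{z=\alpha} K(z_1, z) \Bigg[ \omega_{g-1,n+1}(z, \tfrac{1}{z}, \zz_S) + \sum_{\substack{g_1+g_2=g \\ I \sqcup J = S}}^{\circ} \omega_{g_1,|I|+1}(z, \zz_I) \, \omega_{g_2,|J|+1}(\tfrac{1}{z}, \zz_J) \Bigg],
\end{equation}
where $\circ$ indicates that products containing $\omega_{0,1}$ are left out, and
\[
K(z_1, z) = - \frac{\int_o^z \omega_{0,2}(z_1, \cdot\,)}{[y(z) - y(1/z)] \, \dd x(z)}.
\]
Near $\alpha$ we take the base point $o = \alpha$. The proof will show that this choice has no effect. Each residue involves only finitely many Laurent coefficients of the integrand at $z = \alpha$, so by induction every $\omega_{g,n}$ is rational in $z_1, \ldots, z_n$.

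\section{Proof of the main theorem} \label{sec:proof}

The proof has three steps, one for each subsection.
\begin{enumerate}
\item Express Taylor coefficients at $z = 0$ as residues at $z = \pm 1$ (Lemma~\ref{lem:residues}).
\item Take the odd part of the combinatorial recursion (Proposition~\ref{prop:odd}).
\item Recognise the outcome as a coefficient of equation~\eqref{eq:TR}.
\end{enumerate}

\subsection{Residues and quasi-polynomials}

For a function $f$ that is meromorphic near $z = \pm 1$, put
\[
\langle f \rangle = \sum_{\alpha = \pm 1} \Res_{z = \alpha} f(z) \, \frac{\dd z}{z}.
\]
For $b \in \mathbb{Z}$, define $E_b(z) = \int_\alpha^z \zeta^{-b-1} \, \dd \zeta$ near each $\alpha = \pm 1$. Call a rational function {\em reciprocal} if $f(1/z) = f(z)$, and let $\R$ be the ring of reciprocal functions with no poles on $\mathbb{CP}^1$ other than $\pm 1$. We identify an element of $\R$ with its Taylor series at $z = 0$. The basic example is
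\[
u = \frac{1}{(z - 1/z)^2} = \frac{1}{2} \sum_{\substack{r \geq 0 \\ r \text{ even}}} r z^r.
\]

\begin{lemma} \label{lem:residues} ~
\begin{enumerate}[label=(\alph*)]
\item If $f$ is reciprocal, then $f \, \dd z / z$ has no residue at $1$ or at $-1$. Moreover, $\langle E_b f \rangle$ is an even quasi-polynomial in $b$ and $\langle z^b f \rangle = b \, \langle E_b f \rangle$. In particular, $\langle z^b f \rangle$ is an odd quasi-polynomial in $b$.
\item If $f \in \R$ and $b > 0$, then $\langle z^b f \rangle$ is the coefficient of $z^b$ in $f$.
\item If $Q$ is an even quasi-polynomial in one variable, then $\sum_{p \geq 0} [p] Q(p) z^p \in \R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Near $\alpha$, put $z = \alpha e^t$. Then $\dd z/z = \dd t$ and $f = \sum_k f_{\alpha,k} \, t^{-2k}$ is an even Laurent series, so it has no residue. Since $z^b = \alpha^b e^{bt}$ and $E_b = \alpha^b \int_0^t e^{-b\tau} \, \dd\tau$, we obtain the finite sums
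\[
\langle z^b f \rangle = \sum_{\alpha = \pm 1} \sum_{k \geq 1} f_{\alpha,k} \frac{\alpha^b \, b^{2k-1}}{(2k-1)!} \qquad \text{and} \qquad \langle E_b f \rangle = \sum_{\alpha = \pm 1} \sum_{k \geq 1} f_{\alpha,k} \frac{\alpha^b \, b^{2k-2}}{(2k-1)!}.
\]

(b) The form $z^{-b} f \, \dd z / z$ has poles only at $0$ and $\pm 1$. Its residue at $0$ is the required coefficient, which therefore equals $-\langle z^{-b} f \rangle = \langle z^b f \rangle$.

(c) For $Q(p) = \alpha^p p^{2k}$, the series is $\delta_{k,0} + \big( z \frac{\dd}{\dd z} \big)^{2k} \frac{\alpha z}{(1 - \alpha z)^2}$. The fraction lies in $\R$, and $\big( z \frac{\dd}{\dd z} \big)^2$ preserves $\R$.
\end{proof}

\subsection{The odd part of the combinatorial recursion}

Collect the terms of the combinatorial recursion in the one-variable series
\begin{align*}
F_g(z; \bb_I) &= \sum_{p \geq 0} [p] \, \N_{g,|I|+1}(p, \bb_I) \, z^p, \\
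G_g(z; \bb_I) &= \sum_{p, q \geq 0} [p] [q] \, \N_{g-1,|I|+2}(p, q, \bb_I) \, z^{p+q} + \sum_{\substack{g_1+g_2=g \\ I_1 \sqcup I_2 = I}}^{\mathrm{stable}} F_{g_1}(z; \bb_{I_1}) \, F_{g_2}(z; \bb_{I_2}).
\end{align*}
Apply Lemma~\ref{lem:residues}(c) to the monomials of $\N$. It shows that $F_g$ and $G_g$ are finite linear combinations of elements of $\R$, with coefficients that are even quasi-polynomials in $\bb_I$. Now define the reciprocal functions
\[
H_{g,n}(z; \bb_S) = \sum_{j \in S} (z^{b_j} + z^{-b_j}) \, F_g(z; \bb_{S \setminus \{j\}}) + G_g(z; \bb_S) \qquad \text{for } 2g-2+n \geq 2,
\]
together with $H_{0,3}(z; b_2, b_3) = z^{b_2 - b_3} + z^{b_3 - b_2}$ and $H_{1,1}(z) = 1 + u$.

\begin{proposition} \label{prop:odd}
For stable $(g,n)$ and all integers $b_1, \ldots, b_n$,
\[
b_1 \, \N_{g,n}(b_1, \bb_S) = \big\langle z^{b_1} u \, H_{g,n}(z; \bb_S) \big\rangle.
\]
\end{proposition}

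\begin{proof}
Suppose that $2g-2+n \geq 2$. The inner sums of the combinatorial recursion are Taylor coefficients of $2uF_g$ and $2uG_g$. So by Lemma~\ref{lem:residues}(b), the recursion reads
\[
\Big( \sum_i b_i \Big) \N_{g,n}(\bb_T) = 2 \sum_{i < j} \big\langle z^{b_i + b_j} u \, F_g(z; \bb_{T \setminus \{i,j\}}) \big\rangle + \sum_i \big\langle z^{b_i} u \, G_g(z; \bb_{T \setminus \{i\}}) \big\rangle.
\]
Both sides are quasi-polynomials by Lemma~\ref{lem:residues}(a), so this holds on all of $\mathbb{Z}^n$. Take the odd part under $b_1 \mapsto -b_1$. On the left we get $b_1 \N_{g,n}(\bb_T)$. On the right, the terms with $i > 1$ involve $b_1$ only as an argument of $F_g$ or $G_g$, so they are even and disappear. The term $\langle z^{b_1} u G_g \rangle$ is already odd. Finally, the odd part of $2 \langle z^{b_1 + b_j} u F_g \rangle$ is
\[
\langle z^{b_1 + b_j} u F_g \rangle - \langle z^{b_j - b_1} u F_g \rangle = \big\langle z^{b_1} u \, (z^{b_j} + z^{-b_j}) F_g \big\rangle.
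\]
The surviving terms add up to $\langle z^{b_1} u H_{g,n} \rangle$.

For the base cases, expand $u$ and $u^2 = z^4/(1-z^2)^4$ and apply Lemma~\ref{lem:residues}(a) and (b). This gives $\langle z^m u \rangle = \frac{m}{2}$ and $\langle z^m u^2 \rangle = \frac{m^3 - 4m}{48}$ for even $m \in \mathbb{Z}$, while both vanish for odd $m$. So the right side of the proposition vanishes when $\sum b_i$ is odd. Otherwise, for $(g,n) = (0,3)$ and $(1,1)$ respectively, it equals
\[
\frac{b_1 + b_2 - b_3}{2} + \frac{b_1 - b_2 + b_3}{2} = b_1 \qquad \text{and} \qquad \frac{b_1}{2} + \frac{b_1^3 - 4b_1}{48} = b_1 \, \frac{b_1^2 + 20}{48}. \qedhere
\]
\end{proof}

\subsection{Matching with the topological recursion}

\begin{proof}[Proof of Theorem~\ref{thm:TR}]
Write $\theta = \dd z / z$ and $\theta_i = \dd z_i / z_i$. For stable $(g,n)$, put
\[
W_{g,n}(z_1, \ldots, z_n) = \sum_{b_1, \ldots, b_n \geq 0} \N_{g,n}(\bb_T) \prod_{i=1}^n [b_i] z_i^{b_i}.
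\]
By Lemma~\ref{lem:residues}(c), this is a finite sum of products $f_1(z_1) \cdots f_n(z_n)$ with $f_i \in \R$. We prove that $\omega_{g,n} = W_{g,n} \, \theta_1 \cdots \theta_n$ as rational multidifferentials, by induction on $2g-2+n$. The formula holds for $(g,n) = (0,2)$ if we set
\begin{equation} \label{eq:W02}
W_{0,2}(z, w) = 1 + \frac{zw}{(z-w)^2} = \sum_{b \geq 0} [b] \, z^{-b} w^b \qquad (|w| < |z|).
\end{equation}

Fix a stable pair $(g,n)$ and assume the formula for every differential on the right side of equation~\eqref{eq:TR}. Take $|z_i| < \frac{1}{2}$ and compute the residues on the circles $|z - \alpha| = \frac{1}{4}$, where all of the following expansions converge uniformly.

{\em The kernel.} We have $[y(z) - y(1/z)] \, \dd x(z) = \theta / u$, so equation~\eqref{eq:W02} gives
\[
K(z_1, z) = - \frac{u}{\theta} \sum_{b_1 \geq 0} E_{b_1}(z) \, [b_1] z_1^{b_1} \theta_1.
\]

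{\em The bracket.} The involution sends $\theta$ to $-\theta$. We claim that the bracket in equation~\eqref{eq:TR} is
\[
- \theta^2 \sum_{b_2, \ldots, b_n \geq 0} H_{g,n}(z; \bb_S) \prod_{j \in S} [b_j] z_j^{b_j} \theta_j.
\]
Indeed, each stable $W$ is reciprocal in each argument, so the terms with no unstable factor contribute $G_g(z; \bb_S)$. By equation~\eqref{eq:W02}, the factors $W_{0,2}(z, z_j)$ and $W_{0,2}(1/z, z_j)$ contribute $z^{-b_j}$ and $z^{b_j}$. When $2g-2+n \geq 2$, each of these is multiplied by $F_g(z; \bb_{S \setminus \{j\}})$. When $(g,n) = (0,3)$, they multiply one another to give $H_{0,3}$. When $(g,n) = (1,1)$, the only term is $W_{0,2}(z, 1/z) = 1 + u = H_{1,1}$.

Multiplying the two expansions and taking residues yields
\[
\omega_{g,n}(z_1, \ldots, z_n) = \sum_{b_1, \ldots, b_n \geq 0} \big\langle E_{b_1} u \, H_{g,n}(z; \bb_S) \big\rangle \prod_{i=1}^n [b_i] z_i^{b_i} \theta_i.
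\]
Another base point $o$ would add a term independent of $z$ to the numerator of the kernel. This would change nothing, since $u H_{g,n} \theta$ has no residue at $1$ or at $-1$.

Now fix $\bb_S$. Lemma~\ref{lem:residues}(a) and Proposition~\ref{prop:odd} give
\[
b_1 \big\langle E_{b_1} u H_{g,n} \big\rangle = \big\langle z^{b_1} u H_{g,n} \big\rangle = b_1 \, \N_{g,n}(b_1, \bb_S).
\]
So $\langle E_{b_1} u H_{g,n} \rangle$ and $\N_{g,n}(b_1, \bb_S)$ are quasi-polynomials in $b_1$ that agree for $b_1 > 0$. Hence they also agree at $b_1 = 0$. Thus $\omega_{g,n} = W_{g,n} \, \theta_1 \cdots \theta_n$ near the origin, and therefore everywhere, as both sides are rational.
\end{proof}

\section{Applications and remarks} \label{sec:remarks}

\subsection{The string equation}

Proposition~\ref{prop:odd} contains the string equation of Do and Norbury~\cite{do-nor11}. Let $(g,n)$ be stable and $b_1, \ldots, b_n \geq 0$. Applying the proposition to $\N_{g,n+1}$ with first argument $1$ gives
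\[
\N_{g,n+1}(1, \bb_T) = \sum_{j=1}^n \big\langle (z^{b_j+1} - z^{b_j-1}) \, u \, F_g(z; \bb_{T \setminus \{j\}}) \big\rangle + \big\langle z u \, G_g(z; \bb_T) \big\rangle.
\]
Since $u$ has a double zero at the origin, the last term vanishes, and Lemma~\ref{lem:residues}(b) remains true for $uF_g$ at the exponents $0$ and $-1$. The $j$th summand is therefore the coefficient of $z^{b_j+1}$ in $(1-z^2) u F_g = \frac{z^2}{1-z^2} F_g$, and so
\[
\N_{g,n+1}(1, \bb_T) = \sum_{j=1}^n \sum_{\substack{0 \leq p < b_j \\ b_j - p \text{ odd}}} [p] \, \N_{g,n}(p, \bb_{T \setminus \{j\}}).
\]

\subsection{The uncompactified enumeration}

Norbury's count $N_{g,n}$ of lattice points in $\mathcal{M}_{g,n}$ satisfies Theorem~\ref{thm:DN} with the convention $[0] = 0$ and with $\frac{1}{48}(b_1^2 - 4)$ in place of $\frac{1}{48}(b_1^2 + 20)$; see~\cite{nor10} and the correction of a factor $\frac{1}{2}$ in~\cite{nor13}. If we delete the second term of $\omega_{0,2}$, then the expansion~\eqref{eq:W02} holds with $[0] = 0$. The term $\delta_{k,0}$ drops out of the proof of Lemma~\ref{lem:residues}(c), and $H_{1,1}$ becomes $u$. With these changes, Section~\ref{sec:proof} proves Norbury's theorem that $N_{g,n}$ obeys the global topological recursion~\cite{nor13}. The extra term in $\omega_{0,2}$ is thus exactly the weight $[0] = 1$ in the combinatorial recursion.

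\subsection{Comparison with other approaches}

In~\cite{cha-do-mos19}, the logarithmic part of the kernel is matched with a constant of integration by means of a separate residue identity, Lemma~3.5 of that paper. Here the logarithm is $E_0(z) = \log(\alpha z)$, the member $b = 0$ of a family whose Taylor coefficients at $z = \alpha$ are quasi-polynomial in $b$. This is why it needs no attention. The two functional equations of~\cite[Propositions~3.6 and~3.7]{cha-do-mos19} are replaced by the proof of Proposition~\ref{prop:odd}, and neither $\omega_{0,3}$ nor $\omega_{1,1}$ has to be found in closed form.

One could also approach Theorem~\ref{thm:TR} through stable graphs. Do and Norbury express $\N_{g,n}$ as a sum over stable graphs with vertex weights $N_{g',n'}$~\cite[Theorem~3]{do-nor11}. A change of $\omega_{0,2}$ that is holomorphic at the branch points also produces a sum over stable graphs, a mechanism that Andersen et al.\ apply to the same functions $x$ and $y$ in order to count square-tiled surfaces~\cite{and-et-al23}. That route requires both graph expansions as well as Norbury's theorem, whose proof in~\cite{nor13} is a generating function calculation of the kind avoided here. The argument of Section~\ref{sec:proof} appeals to none of these beyond their role in~\cite{do-nor11}, and it treats the compactified and uncompactified counts alike.

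\end{document}
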